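\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newcommand{\dd}{\hbox{-}}
\newcommand{\cc}{\hbox{-}\cdots\hbox{-}}

\title{Holes of specific residue: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour proved that a graph with bounded clique number and sufficiently large
chromatic number has induced cycles of every length modulo $\ell$. They also showed that it
has many induced cycles of prescribed residues with no edges between them. Their argument
draws on several earlier papers. We give a short proof of both statements, in which the only
combinatorial result quoted is Ramsey's theorem.
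\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and
clique number of $G$, and $\chi(X)$ for $\chi(G[X])$. A {\em hole} is an induced cycle with at
least four vertices. Two disjoint vertex sets are {\em complete} to each other if all edges
between them are present, and {\em anticomplete} if none is. We use the same words for single
vertices and for subgraphs.

Gy\'arf\'as~\cite{gyarfas} conjectured that bounded clique number and large chromatic number
force an odd hole, a long hole, and even a long odd hole. These conjectures were proved
in~\cite{odd}, \cite{long} and~\cite{longodd} respectively. Bonamy, Charbit and
Thomass\'e~\cite{bonamy} showed that triangle-free graphs of large chromatic number have holes
of length divisible by three. Scott and Seymour~\cite{residue} then found a common
generalization.

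\begin{thm}\label{main}
Given $\kappa\ge 0$ and $\ell\ge 1$, there is a number $c$ such that if $\omega(G)\le\kappa$ and
$\chi(G)>c$, then every residue modulo $\ell$ occurs as the length of a hole of $G$.
\end{thm}

They proved it in the following stronger form, and deduced two conjectures of Kalai and
Meshulam about independence complexes.

\begin{thm}\label{many}
Given $\kappa\ge 0$, integers $p_1,\ldots,p_k$ and positive integers $q_1,\ldots,q_k$, there is a
number $c$ such that if $\omega(G)\le\kappa$ and $\chi(G)>c$, then $G$ has pairwise anticomplete
holes $H_1,\ldots,H_k$, where the length of $H_i$ is congruent to $p_i$ modulo $q_i$.
\end{thm}

Our purpose is to give a shorter, self-contained proof of these theorems. Following~\cite{residue},
call a hole {\em $d$-peripheral} if it is anticomplete to some set $X$ with $\chi(X)>d$. We shall
prove:

\begin{thm}\label{peripheral}
Given $\kappa,d\ge 0$ and $\ell\ge 1$, there is a number $c$ such that if $\omega(G)\le\kappa$ and
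$\chi(G)>c$, then every residue modulo $\ell$ occurs as the length of a $d$-peripheral hole of $G$.
\end{thm}

This contains \ref{main}. It gives \ref{many} by induction on $k$: let $d$ be the bound for the
first $k-1$ holes, choose $H_k$ to be $d$-peripheral, and find the other holes in a set of
chromatic number more than $d$ that is anticomplete to $H_k$.

The proof splits according to the chromatic number of balls, an approach that goes back to
Scott~\cite{trees}. Let $N(v)$ be the set of neighbours of $v$. Let $N^\rho[X]$ be the set of
vertices at distance at most $\rho$ from a vertex or set $X$, and let $\chi^2(G)$ be the maximum of
$\chi(N^2[v])$ over $v\in V(G)$. An {\em ideal} is a class of graphs closed under taking induced
subgraphs. It is {\em 2-controlled} if, for every $t$, its members with $\chi^2\le t$ have bounded
chromatic number. The two halves of the proof are as follows.

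\begin{thm}\label{controlled}
Let $p\ge 6$ and $d\ge 0$. In a 2-controlled ideal with bounded clique number, every graph of
sufficiently large chromatic number has a $d$-peripheral hole of length $p$.
\end{thm}

\begin{thm}\label{smallballs}
Let $t,d\ge 0$ and $\ell\ge 1$. Every graph $G$ with $\chi^2(G)\le t$ and sufficiently large
chromatic number has $d$-peripheral holes of all lengths modulo $\ell$.
\end{thm}

\noindent{\bf Proof of \ref{peripheral}, assuming \ref{controlled} and \ref{smallballs}.}\ \
Consider the graphs with clique number at most $\kappa$ in which some residue modulo $\ell$ is not
the length of a $d$-peripheral hole. They form an ideal, which is 2-controlled by
\ref{smallballs}. By \ref{controlled}, applied with $p=6,\ldots,\ell+5$, they have bounded
chromatic number.~\bbox

In~\cite{residue}, \ref{controlled} is proved for $p\ge 24$, the counterpart of \ref{smallballs} is
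proved for balls of radius eight, and a third argument handles the radii in between. That proof
imports a theorem on trees of lamps from~\cite{chandeliers}, crested multicovers and lemmas on
gradings from~\cite{longodd}, and showers with recirculators from~\cite{consecutive}. Two changes
make most of this unnecessary.
\begin{itemize}
\item For \ref{controlled} we build one sequence of covers. Whenever a new cover is created, we try
to join its centre to the earlier centres by paths of length two. Ramsey's theorem then displays
the hole directly. This replaces ticks, crests, the packing of three oddities, the inductions on
the clique number of a multicover, and trees of lamps.
\item For \ref{smallballs} we iterate a single lemma, \ref{link}. It does the work of the comets
and of both cases of the shower argument in~\cite{residue}, with no induction on the radius. The
holes are closed up by shortest paths, so no recirculator theorem is needed.
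\end{itemize}

Several ingredients come from earlier work, although we prove everything that we use. The sequence
of covers in section~3 is a modification of the ``cable'' of Chudnovsky, Scott and
Seymour~\cite{long}. The parameter $h$, the use of heavy vertices and the hole in step~(3) of that
section are theirs. The paths between centres resemble the trellises used for triangle-free graphs
in~\cite{consecutive}. Square edges, the lemmas \ref{square} and \ref{fork}, and the use of a maximum
clique to change parity are adapted from Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}.
Lemma \ref{step} is a form of Gy\'arf\'as' path argument~\cite{gyarfas}. Chaining pairs of paths
whose lengths differ by one is the strategy of~\cite{residue}.

We suppress constants by the standard device of an ultraproduct, and so state no explicit bound for
$c$. The side results of~\cite{residue}, on two consecutive lengths and on exact lengths for radius
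at least three, are not needed and are not reproved.

\section{Large sets and square edges}

Both \ref{controlled} and \ref{smallballs} are proved by contradiction. In each case the graphs with
the given hypotheses but without the desired holes form an ideal with bounded clique number, and we
suppose that its chromatic number is unbounded. Let $\kappa$ be minimum such that its members with
clique number at most $\kappa$ have unbounded chromatic number. Then there is a constant $\tau$ such
that every member with clique number less than $\kappa$ is $\tau$-colourable. Choose members
$G_1,G_2,\ldots$ with $\omega(G_n)\le\kappa$ and $\chi(G_n)\ge n$.

Fix a non-principal ultrafilter on the positive integers, and say ``almost all $n$'' for a set of
indices that belongs to it. We work in all the graphs $G_n$ at once, and refer to them together as
$G$. Thus a vertex, set or path of $G$ is a sequence of such objects, one in each $G_n$, and an
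assertion about them means that it holds for almost all $n$. The usual constructions in finite
graphs are carried out in each $G_n$ separately.

A number arising in this way is {\em bounded} if it is at most some constant for almost all $n$.
A set $X$ is {\em small} if $\chi(X)$ is bounded, and {\em large} otherwise. So if $X$ is large and
$d$ is a constant, then $\chi(X)>d$ for almost all $n$. The words ``large'', ``small'' and
``bounded'' will never occur in the membership condition of a set of vertices, so all our sets are
indeed sequences of sets.

We may replace $G$ by any large induced subgraph, and we may increase $\tau$. A set $X$ is
{\em connected} if $G[X]$ is, and its {\em diameter} is that of $G[X]$. The following facts will be
used without comment.
\begin{itemize}
\item A union of boundedly many small sets is small.
\item $\chi(N(v))\le\tau$ for every vertex $v$. Hence $N^1[X]$ is small when $|X|$ is bounded.
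\item Every large set includes a clique of size $\kappa$, and a large connected set.
\item If a large set is partitioned into levels, and every edge has its ends in equal or
consecutive levels, then some level is large. (Some level has at least half the chromatic number.)
\end{itemize}

A set $B$ {\em covers} a set $C$ if they are disjoint and each vertex of $C$ has a neighbour in $B$.
If $B$ is also linearly ordered, let $f(v)$ denote the first neighbour in $B$ of a vertex $v\in C$.
An edge $uv$ of $G[C]$ is {\em square} if $f(u)$ is nonadjacent to $v$ and $f(v)$ is nonadjacent
to $u$.

\begin{thm}\label{square}
If a linearly ordered set $B$ covers $C$, then every clique of size $\kappa$ in $C$ contains a
square edge.
\end{thm}
\Proof
Choose $v$ in the clique with $f(v)$ as late as possible. Since $\omega(G)\le\kappa$, some vertex $u$
of the clique is nonadjacent to $f(v)$. Then $f(u)\ne f(v)$, so $f(u)<f(v)$, and therefore $f(u)$ is
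nonadjacent to $v$. This proves \ref{square}.~\bbox

\section{The 2-controlled case}

\noindent{\bf Proof of \ref{controlled}.}\ \
Suppose it is false, and let $G$ be as in section~2. It is enough to find a hole of length $p$ in
$G$, because any such hole is anticomplete to a large set. For a clique $X$, let $\Gamma(X)$ be the
set of vertices that have a neighbour complete to $X$.

\claim{1}{We may assume that there is a constant $h\ge 1$ with two properties. First,
$\chi(\Gamma(X))\le\tau$ for every clique $X$ of size $h+1$. Second, every large set includes a
clique $X$ of size $h$, a set $A$ complete to $X$, and a large set that is covered by $A$ and
anticomplete to $X$.}

\noindent
Choose $h\ge 0$ minimum such that, in some large induced subgraph, $\Gamma(X)$ is small for all
cliques $X$ of size $h+1$, where $\Gamma$ is computed in the subgraph. (The value $h=\kappa$
qualifies.) Replace $G$ by that subgraph. By considering the worst such clique in each $G_n$, we
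obtain one constant bounding all the numbers $\chi(\Gamma(X))$, and we increase $\tau$ to exceed it.
If $h=0$ then $\chi^2(G)$ is bounded, contrary to 2-control. So $h\ge 1$. By minimality, the subgraph
induced on any large set has a clique $X$ of size $h$ with $\Gamma(X)$ large. In that subgraph, let
$A$ be the set of vertices complete to $X$; it covers the large set $\Gamma(X)\setminus N^1[X]$.
This proves (1).

\medskip
Let $m=\max(p,2\kappa+2)$, and let $M$ be a constant big enough for the use of Ramsey's theorem
below. We carry out $M$ stages, maintaining a large set $C$, initially $V(G)$. Stage $j$ introduces
a set $B_j$ covering $C$. The sets $C,B_1,B_2,\ldots$ only ever shrink, and each $B_i$ continues to
cover $C$. Stage $j$ has three parts.

\medskip\noindent{\em A new cover.}
For $i<j$, call $v\in C$ {\em $i$-heavy} if the vertices with a neighbour in $N(v)\cap B_i$ form a
set of chromatic number more than $\tau$. Shrink $C$ so that, for each $i<j$, either all or none of
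its vertices are $i$-heavy. By (1), choose within $C$ a clique $X_j=\{x_j^1,\ldots,x_j^h\}$ and a set
$A_j$ complete to $X_j$, and shrink $C$ so that it is covered by $A_j$ and anticomplete to $X_j$.
Put $B_j=A_j$.

\medskip\noindent{\em The earlier covers.}
Take each $i<j$ in turn. At this point $B_i$ is as it was at the start of the stage, so it covers
$X_j\cup A_j$.
\begin{itemize}
\item Suppose that $B_i\setminus N(x_j^r)$ covers a large subset of $C$, for some
$r\in\{1,\ldots,h\}$. Choose one such $r$ and give the pair $ij$ {\em type $r$}. Choose
$a_{ij}\in B_i$ adjacent to $x_j^r$. Then replace $B_i$ by $B_i\setminus N(x_j^r)$, and $C$ by the
large subset.
\item Otherwise give $ij$ {\em type $0$}, and let $Z_{ij}$ be the set of vertices in $B_i$ that are
not complete to $X_j$. The vertices of $C$ with a neighbour in $Z_{ij}$ form a small set. Delete them
from $C$, and delete $Z_{ij}$ from $B_i$.
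\end{itemize}
In the second case, $Z_{ij}$ covers $A_j$. To see this, note that the new $B_i$ is complete to
$x_j^1$ and covers $C$. So $x_j^1$ was $i$-heavy, and hence so was every $z\in A_j$. Since
$\chi(\Gamma(X_j\cup\{z\}))\le\tau$, some neighbour of $z$ in the old $B_i$ is not complete to $X_j$.

\medskip\noindent{\em Cleaning.}
For each vertex $a_{ij}$ chosen at this stage, delete its neighbours from $C$. Then shrink
$B_1,\ldots,B_j$ and $C$ so that each of $B_1,\ldots,B_j$ is complete or anticomplete to $a_{ij}$.
This is possible because, whenever one of these covers is split in two, one part covers a large
subset of $C$.

\medskip
From now on $C$ and $B_i$ denote the final sets, unless we say otherwise. The sets $A_i$ are pairwise
disjoint, $B_i\subseteq A_i$, and $a_{ij}$ and $Z_{ij}$ lie in $A_i\setminus B_i$. Since later choices
are always made inside the current $C$, we have:

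\claim{2}{The set $X_j$, and all the vertices $a_{ij}$ and sets $Z_{ij}$ with $i<j$, are anticomplete
to $C$, and to $X_k\cup A_k$ for every $k>j$.}

Choose a clique of size $\kappa$ in $C$. For each $i$, by \ref{square}, there are vertices $u_i,v_i$
in this clique and $b_i,b_i'\in B_i$ such that $b_i$ is adjacent to $u_i$ and not to $v_i$, while
$b_i'$ is adjacent to $v_i$ and not to $u_i$. By Ramsey's theorem we may retain $m$ of the indices,
renumbered $1,\ldots,m$ in order, so that none of the following depends on the choice of $i<j<k$:
\begin{itemize}
\item the pair $(u_i,v_i)$, say $(u,v)$, and the type of $ij$, say $r$;
\item whether $b_i$ is adjacent to $b_j$, and whether $b_i$ is adjacent to $b_j'$;
\item when $r\ge 1$, whether $a_{jk}$ is complete to $B_i$.
\end{itemize}

\claim{3}{If $r=0$ then $G$ has a hole of length $p$.}

\noindent
Let $t=p-3$ and choose $z_t\in A_t$. For $i=t-1,\ldots,1$, choose $z_i\in Z_{i,i+1}$ adjacent to
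$z_{i+1}$. Choose $x\in X_1$, and choose $x'\in X_t$ nonadjacent to $z_{t-1}$. By (2), the path
$x\dd z_1\cc z_t\dd x'$ is induced. Each $X_i\cup\{z_i\}$ is a clique of size $h+1$, so by (1) some
vertex of $C$ belongs to none of the sets $\Gamma(X_i\cup\{z_i\})$. Let $y\in B_1$ be a neighbour of
that vertex. Since $B_1$ is complete to every $X_i$, it follows that $y$ is adjacent to $x,x'$ and to
none of $z_1,\ldots,z_t$. Adding $y$ to the path gives a hole of length $t+3$. This proves (3).

\medskip
So we assume that $r\ge 1$, and write $x_j=x_j^r$ and $a_j=a_{j,j+1}$. Then $a_j$ is adjacent to
$x_j$ and $x_{j+1}$, and $B_1$ is anticomplete to $x_2,\ldots,x_m$.

\claim{4}{The vertices $b_1,\ldots,b_m$ are pairwise nonadjacent, and $B_1$ is anticomplete to
$a_1,\ldots,a_{m-1}$.}

\noindent
If two of the $b_i$ are adjacent then all are, which is impossible since $m>\kappa$. For the second
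assertion, by the cleaning it suffices to show that no $a_j$ is complete to $B_1$. If $a_1$ were, then
$C\subseteq\Gamma(X_1\cup\{a_1\})$, contrary to (1). If a later $a_j$ were, then $a_{jk}$ would be
complete to $B_i$ for all $i<j<k$. By the cleaning, it would already have been complete to $B_i$ at
the end of stage $k$, and so it would be adjacent to $a_{il}$ for every $l>k$. But then
$$a_{1,m},\ a_{2,m-1},\ \ldots,\ a_{\kappa+1,m-\kappa}$$
would form a clique of size $\kappa+1$. This proves (4).

\medskip
For $2\le t\le m$, consider the path $x_1\dd a_1\dd x_2\cc a_{t-1}\dd x_t$. By (2), its only possible
chords are the pairs $a_{j-1}a_j$. Since $a_j$ belonged to $B_j$ at the end of stage $j$, this chord is
present exactly when $a_{j-1}$ is complete to $B_j$. Delete from the path every $x_j$ $(2\le j\le t)$
for which $a_{j-1}$ is complete to $B_j$. The remaining vertices induce a path $P_t$, of length
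$\lambda_t$ say. We have $\lambda_2\in\{1,2\}$ and $\lambda_{t+1}-\lambda_t\in\{1,2\}$.

By (4), each vertex of $B_1$ is adjacent to the first vertex of $P_t$ and to no other. By (2) and the
cleaning, each vertex of $B_t$ is adjacent to the last vertex of $P_t$ and to no other. Also $u,v$ are
anticomplete to $P_t$. So $P_t$ forms a hole of length $\lambda_t+4$ with $b_1\dd u\dd b_t$. It forms
another hole of length $\lambda_t+3$ with $b_1\dd b_t'$ if $b_1,b_t'$ are adjacent, and of length
$\lambda_t+5$ with $b_1\dd u\dd v\dd b_t'$ if they are not. The same alternative holds for every $t$.

Thus, for some fixed $e\in\{3,4\}$, there are holes of lengths $\lambda_t+e$ and $\lambda_t+e+1$ for
$2\le t\le m$. These lengths include all integers from $6$ to $m$, and in particular $p$. This proves
\ref{controlled}.~\bbox

\section{Small 2-balls}

In this section we prove \ref{smallballs}. We may assume that $\ell\ge 2$. Suppose the result is false,
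and let $G$ be as in section~2. Thus $N^2[X]$ is small whenever $|X|$ is bounded.

Say that $G$ is {\em controlled} if every large set includes a large connected set of bounded diameter.
If this fails for some large set, we replace $G$ by the subgraph induced on that set. So we may assume
that either $G$ is controlled, or every ball of bounded radius in $G$ is small. A {\em core} is a large
connected set, which is required to have bounded diameter if $G$ is controlled. In both cases every
large set includes a core, and adding a path of bounded length that starts in a core gives a core.

\begin{thm}\label{step}
Let $W$ be a nonempty small subset of a core $K$. Then there are a core $X\subseteq K\setminus W$ and a
vertex of $W$ with a neighbour in $X$.
\end{thm}
\Proof
Take a core in $K\setminus W$, and add the interior of a shortest path in $G[K]$ from it to $W$. If $G$
is controlled then this path has bounded length. This proves \ref{step}.~\bbox

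\begin{thm}\label{fork}
Let a linearly ordered set cover a large set $C$, and define $f$ as in section~2. Then there are a
square edge $uv$ of $G[C]$ and a core $X\subseteq C$ such that $f(u),f(v)<f(x)$ for all $x\in X$, and
$v$ has a neighbour in $X$ but $u$ does not.
\end{thm}
\Proof
Let $H$ be the graph on $C$ formed by the square edges. Call $y\in C$ {\em good} if it belongs to a set
$Y\subseteq C$ such that $H[Y]$ is connected, $\chi(G[Y])>\tau$, and $f(y')\le f(y)$ for all $y'\in Y$.
Let $D$ be the set of vertices in $C$ that are not good. Each component of $H[D]$ is $\tau$-colourable,
since otherwise a vertex of it with $f$ latest would be good. So $D$ is the union of $\tau$ sets that
contain no square edge. By \ref{square}, each of them is $\tau$-colourable in $G$. Hence $D$ is small,
and there is a core $K$ of good vertices.

The vertices of $K$ at which $f$ is earliest have a common neighbour, so they form a small set. By
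\ref{step}, one of them, say $y$, has a neighbour in a core $X_1\subseteq K$ with $f(y)<f(x)$ for all
$x\in X_1$. Let $Y$ show that $y$ is good. By \ref{step} again, there are a core
$X_2\subseteq X_1\setminus N(y)$ and a vertex $w\in X_1\cap N(y)$ with a neighbour in $X_2$.

Let $X=X_2$ if some vertex of $Y$ has a neighbour in $X_2$, and let $X=X_2\cup\{w\}$ otherwise. Then some
but not all vertices of $Y$ have a neighbour in $X$. Indeed, in the first case $y$ has none; in the second
case $y$ has one, and $Y\not\subseteq N(w)$ because $\chi(G[Y])>\tau$. Since $H[Y]$ is connected, one of its
edges is as required. This proves \ref{fork}.~\bbox

The next lemma provides one link of a chain. The set $B$ contains the vertices through which we may later
want to leave $K$. We write $|P|$ for the length of a path $P$.

\begin{thm}\label{link}
Let $K$ be a core, let $s\notin K$ have a neighbour in $K$, and let $B$ be disjoint from $K\cup\{s\}$.
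Then there are a vertex $v\in K$, a core $K'\subseteq K\setminus\{v\}$ containing a neighbour of $v$, and
induced paths $P,Q$ of $G[K\cup B\cup\{s\}]$ from $s$ to $v$, such that, with $T=V(P)\cup V(Q)$:
\begin{itemize}
\item $|Q|\equiv|P|+1\pmod\ell$;
\item $T\setminus\{v\}$ is anticomplete to $K'$; and
\item for all but a small set of $w\in K'$, every neighbour of $w$ in $B$ is anticomplete to $T$, and $w$
has distance at least four from $T\cap B$.
\end{itemize}
\end{thm}
\Proof
Let $U=K\cup\{s\}$ if $G$ is controlled, and $U=K\cup B\cup\{s\}$ otherwise. For $x\in U$, let $R_x$ be a
shortest path from $s$ to $x$ with interior in $K$, and let $\mu(x)$ be its length ($\mu(x)=\infty$ if there
is no such path). Then $R_x$ is induced, and $\mu$ takes the values $0,1,\ldots,\mu(x)$ along it. Moreover:

\claim{1}{If $x\in K\cup\{s\}$ is adjacent to $y\in U$, then $\mu(y)\le\mu(x)+1$.}

\noindent
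Hence the set $C=\{x\in K:\mu(x)=r\}$ is large for some $r$. It is covered by $\{x\in U:\mu(x)<r\}$. Order
this cover by increasing $\mu$, breaking ties arbitrarily, and define $f$ accordingly. Shrink $C$, keeping it
large, so that $\mu(f(x))$ is the same modulo $\ell$ for all $x\in C$. Let the square edge $uv$ and the core
$K'\subseteq C$ be given by \ref{fork}. Let $P$ be $R_{f(v)}$ followed by $v$, and let $Q$ be $R_{f(u)}$
followed by $u$ and then $v$. The first bullet holds.

Apart from their last vertices, $R_{f(u)}$ and $R_{f(v)}$ lie in $K\cup\{s\}$ and have $\mu\le r-2$. By (1),
these parts are anticomplete to $C$. As $f(u)$ is nonadjacent to $v$, both $P$ and $Q$ are induced. Also $u$
has no neighbour in $K'$, and neither do $f(u)$ and $f(v)$, since they precede $f(w)$ for all $w\in K'$. This
gives the second bullet.

If $G$ is controlled, then $|T|$ is bounded and $T\cap B=\emptyset$. So the third bullet holds for every
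$w\in K'\setminus N^2[T]$.

Now suppose that $G$ is not controlled, so that $N^6[v]$ is small. Let $w\in K'\setminus N^6[v]$, and let
$b\in B$ be adjacent to $w$. Let $S$ consist of $u$, $v$ and the last two vertices of each of
$R_{f(u)},R_{f(v)}$. Then $T\cap B\subseteq S\subseteq N^3[v]$. So $w$ has distance at least four from $S$, and
$b$ is anticomplete to $S$. By the choice of the order,
$$\mu(b)\ \ge\ \mu(f(w))\ \ge\ \max\{\mu(f(u)),\mu(f(v))\}.$$
Thus each vertex of $T\setminus S$ lies in $K\cup\{s\}$ and has $\mu\le\mu(b)-2$. By (1), $b$ is anticomplete
to $T\setminus S$ as well. This proves \ref{link}.~\bbox

\noindent{\bf Proof of \ref{smallballs}.}\ \
Choose a vertex $z$ in a large component of $G$, and let $L_i$ be the set of vertices at distance exactly $i$
from $z$. Some $L_k$ is large, and $k\ge 3$. Choose a core $K_0\subseteq L_k$, a vertex $s_0\in L_{k-1}$ with a
neighbour in $K_0$, and a shortest path $R$ from $s_0$ to $z$. Let $B_0$ be the set of vertices in $L_{k-1}$
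that are anticomplete to $R$. Only the first two vertices of $R$ can belong to or have neighbours in $L_{k-1}$.
So, for all but a small set of $w\in K_0$, every neighbour of $w$ in $L_{k-1}$ lies in $B_0$.

For $i=1,\ldots,\ell$, apply \ref{link} to $K_{i-1},s_{i-1},B_{i-1}$. Write $s_i,K_i,P_i,Q_i,T_i$ for the
resulting $v,K',P,Q,T$, and let $B_i$ be the set of vertices in $B_{i-1}$ that are anticomplete to $T_i$. For
$j>i$ we have $T_j\setminus\{s_i\}\subseteq K_i\cup B_i$, and this is anticomplete to $T_i\setminus\{s_i\}$.
So choosing one of $P_i,Q_i$ for each $i$ and concatenating always gives an induced path from $s_0$ to
$s_\ell$. The lengths of these paths take all values modulo $\ell$. It remains to close them up by one common
path.

Let $T=T_1\cup\cdots\cup T_\ell$. Then $T\subseteq\{s_0\}\cup B_0\cup K_0$, and $T\setminus\{s_\ell\}$ is
anticomplete to $K_\ell$. By the third bullet of \ref{link}, there is a large set $F\subseteq K_\ell$ such that
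each vertex of $F$ has all its neighbours in $L_{k-1}$ inside $B_\ell$, and has distance at least four from
$T\cap B_0$. Let $J$ be a shortest path from $s_\ell$ to $F$ with interior in $K_\ell$, and let $w$ be its end
in $F$. Let $R'$ be a shortest path from $w$ to $z$, and let $W=V(J)\cup V(R')\cup V(R)$.

\claim{1}{$W\setminus\{s_0,s_\ell\}$ is anticomplete to $T\setminus\{s_0,s_\ell\}$.}

\noindent
The vertices of $J$ other than $s_\ell$ lie in $K_\ell$, and the second vertex of $R'$ lies in $B_\ell$. So the
claim holds for these. All other vertices of $W\setminus\{s_0,s_\ell\}$ lie in $L_0\cup\cdots\cup L_{k-2}$, so
their neighbours in $T\setminus\{s_0\}$ would have to be in $T\cap B_0$. The vertices of $R$ have no such
neighbour, by the definition of $B_0$. Among the remaining vertices of $R'$, only its third vertex could have
one, and it does not because $w$ has distance at least four from $T\cap B_0$. This proves (1).

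\medskip
Since $W$ is connected, it includes an induced path from $s_\ell$ to $s_0$. These two vertices are nonadjacent,
because $\ell\ge 2$ and so $s_\ell\in K_1$. By (1), this path forms a hole with each of the paths found above.
So there are holes of all lengths modulo $\ell$ within $T\cup W$.

Finally, the only vertices of $T\cup W$ that can belong to or have a neighbour in $F$ are the last two of $J$ and
the first two of $R'$. They all lie in $N^1[w]$. So the large set $F\setminus N^2[w]$ is anticomplete to all our
holes, and they are $d$-peripheral. This contradicts the choice of $G$, and proves \ref{smallballs}.~\bbox

This completes the proof of \ref{peripheral}, and hence of \ref{main} and \ref{many}.

\end{document}
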